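\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Interactions beyond nearest neighbours and folding]{Interactions beyond nearest neighbours and folding of discrete energies: sharp scaling laws and an application to nanowires}
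\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far interactions beyond nearest neighbours can replace the positive-determinant constraint in lattice energies with pair potentials. For a lattice of spacing $\e$ whose equilibrium lengths are prescribed by a smooth metric with curvature $\Rm\not\equiv0$, we prove in every dimension that the ground state energy is comparable to $\e^{4/5}\int|\Rm|^{2/5}$. The law is the same for harmonic and for Lennard-Jones type bonds. For homogeneous lattices with potentials of quadratic growth we compute the bulk Gamma-limit near its zero set, and show that at small strains the Cauchy--Born rule holds exactly when the stress is tensile.

In the second part we find the order of the minimal energy of a defect-free heterogeneous nanowire, uniformly in the thickness $k$ and the misfit. For fixed misfit it is $k^{N-1}\log k$, whereas the constraint gives $k^N$.
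\end{abstract}
\maketitle

\section*{Introduction}
In many atomistic models the atoms of a crystal are labelled by the points of a periodic lattice, and the energy is a sum of pair potentials over the bonds of that lattice. Such an energy depends only on distances, so it allows the lattice to fold onto itself. The customary remedy is to require the piecewise affine interpolation of the deformation to have positive determinant, or to penalise negative determinants; see for example \cite{CDKM,FT,LPS}. Alicandro, Lazzaroni, and Palombaro \cite{ALP} proposed to rely on interactions beyond nearest neighbours instead. They showed that these charge every fold an energy proportional to its area, and deduced that deformations with energy of surface order converge to piecewise isometries. The longer bonds thus take over part of the role of the constraint, but it was left undecided how much of the constrained theory survives.

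The aim of this paper is to answer this question in three situations where the constraint is normally used: prestrained lattices, homogeneous lattices under affine loading, and heterogeneous nanowires. We consider energies of the form
\begin{equation}\label{energy}
F_\e(u)=\e^N\sum_{\xi\in\B}\ \sum_{x,\,x+\e\xi\in\e\Z^N\cap\Om}\phi_\xi\left(\frac{|u(x+\e\xi)-u(x)|}{\e\,|\xi|_{g(x)}}-1\right).
\end{equation}
Here $\Om\subset\R^N$, the finite set $\B$ contains nearest and next-to-nearest neighbour bonds, and the metric $g$ prescribes the equilibrium lengths. Each $\phi_\xi$ has a single well of order $p>1$ at zero. For $p=2$ one may take the harmonic potential $z^2$ or the Lennard-Jones potential $((1+z)^{-6}-1)^2$. No condition is imposed on the orientation of $u$.

Our main result (Theorem \ref{thm:curv}) concerns smooth metrics. If the Riemann tensor $\Rm$ of $g$ is not identically zero, then, as $\e\to0$,
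\begin{equation}\label{law1}
\inf F_\e\simeq\e^{\frac{2p}{2p+1}}\int_\Om|\Rm|^{\frac{p}{2p+1}}\,\dd x\,,
\end{equation}
with constants that depend on $g$ only through its ellipticity. The lattice relieves its curvature by folds or cracks at a mutual distance of order $\e^{1/(2p+1)}$. In particular, a harmonic lattice, whose bonds cannot break, has a ground state energy of the same order as a brittle one. Under the constraint its energy would stay bounded away from zero (Remark \ref{rem:constraint}).

Bulk limits of prestrained lattices were studied in \cite{LO}. That the energy can be made infinitesimal is to be expected from Gromov's theorem on equidimensional isometric maps \cite{Gromov,KSS}, but we know of no earlier rate. For $p=2$, a one-fifth power is predicted for the size of crystalline domains on curved surfaces by balancing the energies of given shapes \cite{Grason}. The exponent $4/5$ also occurs in a two-well problem with boundary conditions \cite{ChanConti}, and our upper bound uses a corrector similar to the one employed there.

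The lower bound in \eqref{law1} holds for all deformations. It rests on the fact that, if folds and cracks have small area, then most distances are preserved up to an error linear in the elastic strain (Lemma \ref{lem:pairs}). For compatible wells and a bound on second derivatives, this idea is due to Conti and Schweizer \cite{CS} and, in higher dimension, to Jerrard and Lorent \cite{JL} and Chermisi and Conti \cite{CC}. We adapt it to cracks and variable metrics. For the upper bound we simulate cracks by folds: the boundary of a fragment can be folded to a point at only logarithmically more than the cost of a crack (Lemma \ref{lem:collapse}). The folding maps are reflected proximal maps \cite{Moreau} of polyhedral convex functions. Related constructions are the Voronoi tessellations of origami design \cite{Neyrinck} and the self-similar foldings of \cite{DMP}.

For constant $g$ and potentials of quadratic growth, $F_\e$ $\Gamma$-converges to an integral functional whose density $f$ is given by an asymptotic formula \cite{AC}. Writing the Cauchy--Born energy as $W(F^TF)$, we prove in Theorem \ref{thm:CB} that
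\begin{equation}\label{law2}
f(F)=\min\{W(\mathsf C)\colon \mathsf C\ge F^TF\}
\end{equation}
in a neighbourhood of the zero set of $f$. This is Pipkin's relaxation for membranes \cite{Pipkin}. Thus, at small strains, the longer bonds replace the constraint in tension and fail to do so under any compression. The Cauchy--Born theorems of \cite{FT,CDKM} need a term that penalises orientation reversal. Our proof combines their use of local rigidity with Connelly's stress energy \cite{Connelly}.

In the second part we turn to nanowires of thickness $k$ made of two phases with lattice constants $1$ and $\lambda=1-\delta$. Under the constraint, the cost $\gamma$ of a defect-free interface is of order $k^N$ \cite{LPS,LPS2}; see \cite{MP} for a continuum model. Without it, \cite[Theorem 2.2]{ALP} gives $k^{N-1}\ll\gamma\le Ck^N$. We close this gap by proving (Theorem \ref{thm:wire})
\begin{equation}\label{law3}
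\gamma\simeq k^{N-1}\min\Big\{\delta^pk\,,\ 1+\frac{\log k}{1+|\log\delta|}\Big\}\,.
\end{equation}
Hence the volume scaling is lost as soon as $k\gg\delta^{-p}$. We do not identify the optimal constants in \eqref{law1} and \eqref{law3}, and we do not address the $\Gamma$-limit at the surface scale.

The plan is the following. The first section contains the rigidity estimates, the folding maps, and the proofs of \eqref{law1} and \eqref{law2}. In the second section we prove \eqref{law3} and compare it with models containing dislocations.

\subsection*{Notation}
We assume $N\ge2$ and $p>1$. We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, $|A|$ for Lebesgue measure, $\Hh^{N-1}$ for Hausdorff measure, $\Hh^{N-1}_\infty$ for Hausdorff content, and $\co$ for convex hulls. For $\Lambda\ge1$, $\G_\Lambda$ is the set of symmetric matrices with $\Lambda^{-1}I\le G\le\Lambda I$. We set $|\xi|_G:=\sqrt{G\xi\cdot\xi}$, and call \emph{$G$-isometry} an affine map with gradient in $O(N)G^{1/2}$.

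Unless otherwise stated, the positive constants $c,C$ depend only on $N$, $p$, $\Lambda$, $\B$, and the potentials, while constants implicit in $O(\cdot)$ may also depend on $g$. The relation $a\simeq b$ means $ca\le b\le Ca$.

\section{Scaling regimes for discrete energies}
As in \cite{ALP}, we use the Kuhn decomposition of $\R^N$ into the integer translates of the simplices $\co\{0,e_{i_1},e_{i_1}+e_{i_2},\dots,e_{i_1}+\dots+e_{i_N}\}$, where $(i_1,\dots,i_N)$ is a permutation. Two simplices are \emph{neighbouring} if they share a facet. We fix a finite symmetric set $\B\subset\Z^N\setminus\{0\}$ which contains the difference of any two distinct vertices of $S\cup T$ whenever $S,T$ are neighbouring. The smallest choice is the set of bonds used in \cite{ALP}. Deformations of $\e\Z^N$ are identified with their piecewise affine interpolations.

Let $\Om$ be a bounded Lipschitz domain and let $g$ be smooth near $\overline\Om$, with values in $\G_\Lambda$. We assume that the potentials $\phi_\xi\colon[-1,\infty)\to[0,\infty]$ are locally bounded on $(-1,\infty)$ and that, for some $c_0>0$,
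\begin{equation}\label{hyp}
\phi_\xi(z)\ge c_0\min\{|z|^p,1\}\quad\text{for all }z\,,\qquad \phi_\xi(z)\le c_0^{-1}|z|^p\quad\text{for }|z|\le\tfrac12\,.
\end{equation}
The \emph{strain} $z_b$ of a bond $b=(x,x+\e\xi)$ is the argument of $\phi_\xi$ in \eqref{energy}. We write $F_\e(u;A)$ for the energy of the bonds with both ends in $A$. Counting the same bonds, we set
\[
\Ss(u;A):=\e^N\sum_b\min\{|z_b|^p,1\}\,,\qquad \Nn(u;A):=\#\{b\colon|z_b|>z_0\}\,,
\]
where $z_0\in(0,1)$ is fixed in Lemma \ref{lem:bad}. Then $\e^N\Nn\le C\Ss\le CF_\e$.

\subsection{Discrete rigidity}
We start with a standard fact about distances; cf.\ \cite{Kohn}.

\begin{lemma}\label{lem:tri}
Let $x_0,\dots,x_m\in B_R$, $m\ge N$, and assume that $\co\{x_0,\dots,x_N\}$ has volume at least $\theta>0$. Let $y_0,\dots,y_m\in\R^N$ satisfy
\[
\big||y_i-y_j|-|x_i-x_j|\big|\le z\quad\text{for all }i\le N,\ j\le m\,.
\]
Then there is an isometry $A$, determined by the points with $i\le N$, such that $|y_j-A(x_j)|\le C(N,R,\theta)\,z$ for all $j$.
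\end{lemma}
\begin{proof}
Translate so that $x_0=y_0=0$. Let $F$ be the matrix with $Fx_i=y_i$ for $i\le N$, and let $A$ be an orthogonal factor in its polar decomposition. The claim is trivial if $z\ge1$. Otherwise polarisation gives $|y_i\cdot y_j-x_i\cdot x_j|\le Cz$ for $i\le N$. Hence $|F^TF-I|\le Cz$ and $|F-A|\le Cz$. It follows that $|(y_j-Ax_j)\cdot Ax_i|\le Cz$ for $i=1,\dots,N$, which proves the claim.
\end{proof}

Applying this to the points $G^{1/2}x$, with $x$ a vertex of $S\cup T$, we obtain a linear version of \cite[Lemmas 1.2 and 1.3]{ALP}.

\begin{lemma}\label{lem:cell}
Let $G\in\G_\Lambda$ and let $S,T$ be neighbouring simplices. If $\big||u(x)-u(y)|-|x-y|_G\big|\le z$ for all vertices $x,y$ of $S\cup T$, then there is $F\in O(N)G^{1/2}$ such that $|\nabla u-F|\le Cz$ on $S\cup T$.
\end{lemma}

We shall also use the following estimate.

\begin{theorem}[{\cite[Theorem 3.1]{FJM}}]\label{thm:FJM}
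For every $w\in W^{1,2}(B_1;\R^N)$ there is $Q\in SO(N)$ with $\|\nabla w-Q\|_{L^2(B_1)}\le C\|\dist(\nabla w,SO(N))\|_{L^2(B_1)}$.
\end{theorem}

In the next lemma $E$ contains the folded and the broken parts of the body. The essential point is that the error in \eqref{pairs} does not involve the size of $E$. For a metric $g$, let $L_g(x,y)$ be the $g$-length of the segment $[x,y]$, and let $d_g(x,y)$ be the infimum of the $g$-lengths of the curves joining $x$ to $y$ in $B_1$.

\begin{lemma}\label{lem:pairs}
For all $\theta,L>0$ there are $\eta,K>0$ with the following property. Let $g$ be a continuous metric on $B_5$ with $|g-I|\le\eta$. Let $E\subset B_5$ be relatively closed, with relative boundary $\Sigma$, and let $u\colon B_5\to\R^N$ be Lipschitz with $|\nabla u|\le L$ a.e.\ outside $E$. Assume that
\[
|E|+\Hh^{N-1}(\Sigma)\le\eta\,,\qquad \int_{B_5\setminus E}\dist(\nabla u,SO(N)g^{1/2})\,\dd x\le\zeta\,,\qquad 0<\zeta\le\eta\,.
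\]
Then, for all $(x,y)\in B_{1/2}\times B_{1/2}$ outside a set of measure at most $\theta$,
\begin{equation}\label{pairs}
d_g(x,y)-K\zeta\le|u(x)-u(y)|\le L_g(x,y)+K\zeta\,.
\end{equation}
\end{lemma}
\begin{proof}
Here $C$ depends only on $N$ and $L$. For every set $S$,
\begin{equation}\label{segments}
\big|\{(x,y)\in B_s\times B_s\colon[x,y]\cap S\ne\emptyset\}\big|\le Cs^{N+1}\Hh^{N-1}_\infty(S)
\end{equation}
in outer measure. Indeed, it suffices to check this for balls, by fixing $y-x$.

\emph{Step 1: Lipschitz replacement.} Set $v:=u$ outside $E$ and $v:=0$ in $E$. Then $|v(y)-v(y')|\le L|y-y'|$ whenever $[y,y']$ misses $\Sigma$. Call $x\in B_1$ \emph{thin} if $\Hh^{N-1}(\Sigma\cap B_s(x))\le\kappa s^{N-1}$ for all $s\le4$. If $\kappa=\kappa(N)$ is small, \eqref{segments} provides, for every thin $x$ and $s\le4$, a vector $m_s(x)$ such that $|v-m_s(x)|\le2Ls$ on all but a fraction $2^{-N-2}$ of $B_s(x)$.

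Comparing the radii $s$ and $s/2$ gives $|m_s(x)-m_{s/2}(x)|\le Cs$. Hence $|m_s(x)-u(x)|\le Cs$ if moreover $x\notin E$. For two such points $x,y$, comparing $B_s(x)$ and $B_{2s}(y)$ with $s=|x-y|$ gives $|u(x)-u(y)|\le C|x-y|$.

By Vitali's lemma, the points that are not thin are covered by balls whose radii satisfy $\sum s_i^{N-1}\le C\eta$. Let $\Sigma'$ be the union of these balls and $\Sigma$, and let $X:=B_1\setminus(E\cup\Sigma')$. Then
\[
\Hh^{N-1}_\infty(\Sigma')+|B_1\setminus X|\le C\eta\,,
\]
and a curve in $B_1$ that starts in $X$ and misses $\Sigma'$ stays in $X$. Let $w$ be a $C$-Lipschitz extension of $u|_X$ to $\R^N$.

We have $\int_{B_1}\dist^2(\nabla w,SO(N))\le C\eta$. By Theorem \ref{thm:FJM}, the Poincar\'e inequality, and the Lipschitz bound, we may assume after a rigid motion that $|w(x)-x|\le1/10$ on $B_1$, provided $\eta$ is small. It suffices to prove \eqref{pairs} for $w$. By mollification and Fatou's lemma, we may further assume that $w$ is smooth and $C$-Lipschitz, that $|w(x)-x|\le1/8$ on $B_1$, and that
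\[
\int_{B_1}h\,\dd x\le2\zeta\,,\qquad h:=\chi_X\,\dist(\nabla w,SO(N)g^{1/2})\,.
\]

\emph{Step 2: the upper inequality.} If $x\in X$ and $[x,y]$ misses $\Sigma'$, then $|w(x)-w(y)|\le L_g(x,y)+\int_{[x,y]}h\,\dd\Hh^1$. The integral of the last term over $B_1\times B_1$ is at most $C\zeta$. By \eqref{segments} and Chebyshev's inequality, the upper inequality holds outside a set of pairs of measure $C\eta+C/K$.

\emph{Step 3: the lower inequality.} Let $Z$ be the set of $x\in B_1$ such that $x\notin X$ or $\det\nabla w(x)<1/2$. Then $|Z|+|w(Z)|\le C\eta$. The degree of $w|_{B_1}$ equals one on $B_{5/8}$. So, for a.e.\ $a\in B_{5/8}$, the numbers $n^\pm(a)$ of preimages with positive and negative Jacobian satisfy $n^+=1+n^-$, and every $a\in B_{5/8}\setminus w(Z)$ has exactly one preimage. Set $X':=B_{1/2}\setminus w^{-1}(w(Z))$. By the area formula,
\[
|B_{1/2}\setminus X'|\le|Z|+2\int_{w(Z)\cap B_{5/8}}(1+n^-)\,\dd a\le C\eta\,.
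\]
On $X'$ the map $w$ is injective with Jacobian at least $1/2$. It is therefore enough to estimate the measure of the exceptional pairs $(a,b)=(w(x),w(y))$ with $x,y\in X'$.

Let $\tau:=(b-a)/|b-a|$ and let $\pi_\tau$ be the projection onto $\tau^\perp$. By Sard's and Fubini's theorems, for a.e.\ $(a,b)$ the point $\pi_\tau a$ is a regular value of $\pi_\tau\circ w$. Then $B_1\cap w^{-1}([a,b])$ is a compact one-dimensional manifold with boundary $\{x,y\}$, so it contains an arc $\Gamma$ from $x$ to $y$. By \eqref{segments}, discarding pairs of measure $C\eta$, we may assume that $[a,b]$ misses $w(\Sigma')$. Then $\Gamma\subset X$.

The field $V:=(\operatorname{adj}\nabla w)\tau$ satisfies $(\nabla w)V=(\det\nabla w)\tau$, and $|V|$ is the Jacobian of $\pi_\tau\circ w$. Thus $V$ is tangent to $\Gamma$ and does not vanish there. Since $\det\nabla w(x)>0$, it orients $\Gamma$ from $x$ to $y$. The function $F\mapsto|(\operatorname{adj}F)\tau|_g-\det F$ is locally Lipschitz and vanishes on $SO(N)g^{1/2}$. Hence
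\[
d_g(x,y)-|b-a|\le\int_\Gamma\frac{|V|_g-\det\nabla w}{|V|}\,\dd\Hh^1\le C\int_{B_1\cap w^{-1}(a+\R\tau)}\frac{h}{|V|}\,\dd\Hh^1\,.
\]
For fixed $\tau$, the coarea formula bounds the integral of the last term over $\pi_\tau a\in\tau^\perp$ by $C\zeta$. Writing $b-a$ in polar coordinates, its integral over $(a,b)$ is also at most $C\zeta$. So the lower inequality holds outside a set of pairs of measure $C\eta+C/K$. We conclude by taking $K$ large and $\eta$ small.
\end{proof}

The interactions beyond nearest neighbours allow us to construct the set $E$.

\begin{lemma}\label{lem:bad}
There are $z_0,\sigma_0,C>0$ with the following property. Let $\e\|\nabla g\|_\infty\le z_0$, $s\ge\e$, $B_{Cs}(x_0)\subset\Om$, and
\[
\Nn(u;B_{Cs}(x_0))\le\sigma(s/\e)^{N-1}\,,\qquad\sigma\le\sigma_0\,.
\]
Then, after possibly composing $u$ with a reflection, there is a closed union of simplices $E$ such that
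\[
|E\cap B_s(x_0)|+s\,\Hh^{N-1}(\partial E\cap B_s(x_0))\le C\sigma s^N\,,\qquad|\nabla u|\le C\ \text{ on }B_s(x_0)\setminus E\,,
\]
\[
\int_{B_s(x_0)\setminus E}\dist^p(\nabla u,SO(N)g^{1/2})\,\dd x\le C\,\Ss(u;B_{Cs}(x_0))+Cs^N(\e\|\nabla g\|_\infty)^p\,.
\]
\end{lemma}
\begin{proof}
Call a simplex $T$ \emph{bad} if, for some neighbour $S$, a bond joining two vertices of $S\cup T$ has $|z_b|>z_0$. At most $C\sigma(s/\e)^{N-1}$ bad simplices meet $B_s(x_0)$. If $z_0$ is small, Lemma \ref{lem:cell} shows that on every other simplex $\det\nabla u$ is nonzero and has the same sign as on its neighbours.

Let $U^\pm$ be the union of the simplices that are not bad and have $\pm\det\nabla u>0$. Every facet of $\partial U^\pm$ belongs to a bad simplex. By the relative isoperimetric inequality, one of the two sets, say $U^+$, fills $B_s(x_0)$ up to measure $C\sigma s^N$. Let $E$ be the closure of its complement. The remaining bounds follow by applying Lemma \ref{lem:cell} to each simplex of $U^+$.
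\end{proof}

\subsection{Folding maps}
Let $M$ be a positive definite symmetric matrix and let $P\subset\R^N$ be nonempty and locally finite. Denote by $P(y)$ the set of points of $P$ nearest to $y$ in the norm $|\cdot|_M$. For a nonempty finite set $D\subset P$ define the closed convex sets
\[
V_D:=\{y\colon D\subset P(y)\}\,,\qquad K_D:=V_D+M\,\co D\,.
\]
We call the nonempty sets $K_D$ \emph{pieces}.

\begin{lemma}\label{lem:vor}
Every $x\in\R^N$ can be written uniquely as $x=y+M\bar a$ with $\bar a\in\co P(y)$. The map $\Phi(x):=y-M\bar a$ is $1$-Lipschitz and preserves distances on each piece.
\end{lemma}
\begin{proof}
The convex function $\psi(y):=\max_{a\in P}(Ma\cdot y-\frac12|a|_M^2)$ has subdifferential $M\,\co P(y)$. The decomposition of $x$ is the optimality condition for the unique minimiser of $\psi(y)+\frac12|y-x|^2$. For two points we have
\[
|x-x'|^2-|\Phi(x)-\Phi(x')|^2=4(y-y')\cdot M(\bar a-\bar a')\,,
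\]
which is nonnegative by convexity. If $y,y'\in V_D$, then $(y-y')\cdot M(a-a')=0$ for all $a,a'\in D$, so the right-hand side vanishes on $K_D$.
\end{proof}

The pieces cover $\R^N$. To measure the folds we use the fact that, for a convex set $K$ of diameter at most $\rho$,
\begin{equation}\label{layer}
|\{x\in K\colon\dist(x,\partial K)\le h\}|\le Ch\rho^{N-1}\,.
\end{equation}

\begin{lemma}\label{lem:collapse}
Let $0<h\le R$ and let $S\subset B_R$ be nonempty. There is a $1$-Lipschitz map $\Phi\colon\R^N\to\R^N$ such that $|\Phi|\le h$ on $S$ and
\[
\big|\{x\in B_R\colon\Phi\text{ is not an isometry on }B_h(x)\}\big|\le Ch\int_{B_{2R}}\frac{\dd x}{h+\dist(x,S)}\,.
\]
\end{lemma}
\begin{proof}
Let $\rho(y):=h+\dist(2y,S)$. Choose a maximal set $P$ such that $|a-a'|\ge\frac1{100}\min\{\rho(a),\rho(a')\}$ for distinct $a,a'\in P$. Then $\dist(y,P)\le\rho(y)/100$ for all $y$. Apply Lemma \ref{lem:vor} with $M=I$. We get $|\Phi(x)|=|x-2y|\le\rho(y)/100$, which gives $|\Phi|\le h$ on $S$.

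Since $\rho$ is $2$-Lipschitz, a piece $K_D$ with $a\in D$ lies in $B_{\rho(a)/20}(2a)$, and $D\subset B_{\rho(a)/40}(a)$. By the separation property, each $a$ belongs to a bounded number of such sets $D$. By \eqref{layer}, the measure to be estimated is at most $Ch\sum\rho(a)^{N-1}$, where the sum runs over the points $a$ having a piece that meets $B_R$. The corresponding balls $B_{\rho(a)/200}(2a)$ are disjoint and lie in $B_{2R}$, and on each of them $h+\dist(\cdot,S)\le2\rho(a)$. The claim follows.
\end{proof}

\subsection{Prestrained lattices: lower and upper bounds}
We can now state our main result. The norm of $\Rm$ is taken with respect to $g$, and the infimum is over all $u\colon\e\Z^N\cap\Om\to\R^N$.

\begin{theorem}[Ground state energy]\label{thm:curv}
Let $\alpha:=2p/(2p+1)$. There are $c,C>0$, depending on $g$ only through $\Lambda$, such that
\[
c\int_\Om|\Rm|^{\alpha/2}\,\dd x\le\liminf_{\e\to0}\frac{\inf F_\e}{\e^\alpha}\le\limsup_{\e\to0}\frac{\inf F_\e}{\e^\alpha}\le C\int_\Om|\Rm|^{\alpha/2}\,\dd x\,.
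\]
\end{theorem}

In normal coordinates at a point, let $\Rr(v,w)$ be the sectional curvature of the plane spanned by $v,w$, multiplied by $|v\wedge w|^2$. This function determines $\Rm$ at that point. We recall the classical expansions of the metric and of the Riemannian distance,
\begin{equation}\label{normal}
\begin{split}
|w|^2_{g(v)}&=|w|^2-\tfrac13\Rr(v,w)+O(|v|^3|w|^2)\,,\\
\dist_g^2(v,w)&=|v-w|^2-\tfrac13\Rr(v,w)+O(|v|^5+|w|^5)\,.
\end{split}
\end{equation}
The lower bound is a consequence of the following local alternative.

\begin{proposition}\label{prop:local}
There are $\sigma,\varrho>0$ with the following property. Let $Q\subset\Om$ be a compact set on which $|\Rm|\ge\kappa>0$. There is $\ell_*>0$ such that, if $x_*\in Q$, $\ell\le\ell_*$, and $\e\le\ell_*\ell^2$, then every $u$ satisfies
\[
\Nn(u;B_{\varrho\ell}(x_*))\ge\sigma(\ell/\e)^{N-1}\quad\text{or}\quad\Ss(u;B_{\varrho\ell}(x_*))\ge\sigma(\kappa\ell^2)^p\ell^N\,.
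\]
\end{proposition}
\begin{proof}
Consider tuples $x_0,\dots,x_{N+1}\in B_{1/2}$ whose first $N+1$ points span a simplex. Let $\mu_0,\dots,\mu_N$ be the barycentric coordinates of $x_{N+1}$, and set
\[
\mu_{N+1}:=-1\,,\qquad\Delta:=\sum_{i,j}\mu_i\mu_j\Rr(x_i,x_j)\,.
\]
If $\Rr(v,w)\ne0$ with $v,w$ small, the choice $x_0=v$, $x_1=w$, $x_2=-v-w$, $x_{N+1}=0$ gives $\Delta=\frac23\Rr(v,w)\ne0$. By continuity and compactness of the set of curvature tensors of norm one, there is $c_1=c_1(N)>0$ such that the tuples with
\begin{equation}\label{tuple}
|\co\{x_0,\dots,x_N\}|\ge c_1\,,\qquad|\Delta|\ge c_1|\Rm(x_*)|
\end{equation}
have measure at least $c_1$. Fix $\theta=\theta(N)$ so small that, given any set of pairs of measure $\theta$, some such tuple has none of its pairs in that set.

Suppose that both inequalities in the statement fail. Take positively oriented normal coordinates at $x_*$ and set $\tilde u(x):=\ell^{-1}u(\exp_{x_*}(\ell x))$ on $B_5$. The rescaled metric is $\tilde g=I+O(\ell^2)$. For $\varrho$ large and $\sigma,\ell_*$ small, Lemma \ref{lem:bad} and H\"older's inequality show that Lemma \ref{lem:pairs} applies to $\tilde u$ and $\tilde g$, with
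\[
\zeta=C\sigma^{1/p}\kappa\ell^2+O(\e)\,.
\]
Choose a tuple satisfying \eqref{tuple} all of whose pairs satisfy \eqref{pairs}, and put $y_i:=\tilde u(x_i)$. We have $\Rr(v,x_j-x_i)=\Rr(x_i,x_j)$ for $v\in[x_i,x_j]$. Hence \eqref{normal} bounds $L_{\tilde g}$ from above and $d_{\tilde g}$ from below by the same expansion, and
\begin{equation}\label{distances}
\Big||y_i-y_j|^2-|x_i-x_j|^2+\frac{\ell^2}3\Rr(x_i,x_j)\Big|\le C\zeta+O(\ell^3)\,.
\end{equation}
By \eqref{pairs} and Lemma \ref{lem:tri}, the $y_i$ are within $C\zeta+O(\ell^2)$ of an isometric image of the $x_i$. Since $\sum\mu_i=0$ and $\sum\mu_ix_i=0$, we get $|\sum\mu_iy_i|\le C\zeta+O(\ell^2)$.

Now multiply the expression inside the modulus in \eqref{distances} by $\mu_i\mu_j$ and sum. The identity $\sum_{i,j}\mu_i\mu_j|y_i-y_j|^2=-2|\sum\mu_iy_i|^2$, and the same identity for the $x_i$, give
\[
c_1\kappa\ell^2\le\ell^2|\Delta|\le C\sigma^{1/p}\kappa\ell^2+O(\e+\ell^3)\,.
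\]
This is impossible if first $\sigma$ and then $\ell_*$ are small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
For $\kappa>0$ we use the length $\ell:=(\e/\kappa^p)^{1/(2p+1)}$, which satisfies
\begin{equation}\label{balance}
(\kappa\ell^2)^p=\e/\ell=\kappa^{\alpha/2}\e^\alpha\,,\qquad\e/\ell^2\to0\,.
\end{equation}

(\emph{Lower bound}) Let $Q\subset\Om$ be a closed cube on which $|\Rm|\ge\kappa$. For small $\e$, it contains at least $c|Q|\ell^{-N}$ disjoint balls of radius $\varrho\ell$. By Proposition \ref{prop:local} and \eqref{balance}, each of them carries energy at least $c\ell^N\kappa^{\alpha/2}\e^\alpha$. Summing over finitely many disjoint cubes and taking the supremum gives the first inequality.

(\emph{Upper bound}) Fix $\theta>0$; the constants in $O(\cdot)$ may now depend on $\theta$. Cover $\Om$ by a grid of half-open cubes $Q$ of side
\[
r:=\e^{1/(2p+1)}|\log\e|^2\,.
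\]
In each cube put $\kappa:=|\Rm(x_Q)|+\theta$, where $x_Q$ is the centre, and let $\ell$ be as above. Then $\ell\ll r$. Let $\Psi\colon\overline Q\to B_{C_0r}$ be normal coordinates at $x_Q$. In these coordinates the metric is $I+q(x)+O(r^3)$, where $q$ is a homogeneous quadratic polynomial with $|\nabla^2q|\le C\kappa$.

\emph{Step 1: one family of pleats.} Let $n$ be a unit vector and let $a$ be a quadratic polynomial such that, on $B_{2C_0r}$,
\begin{equation}\label{ampl}
0<a=O(r^2)\,,\qquad\nabla a=O(r)\,,\qquad|\nabla^2a|\le C\kappa\,.
\end{equation}
Let $t=t(x)\in[0,\ell)$ be the residue of $x\cdot n$ modulo $\ell$. Define on $B_{2C_0r}$
\[
f(x):=x+\Big(\min\{a(x)t,\,2(\ell-t)\}-\frac\ell2a(x)\Big)n-\frac12t(t-\ell)\nabla a(x)\,.
\]
This map is $C$-Lipschitz and moves points by $O(r^2\ell)$. It is smooth, with second derivatives $O(1)$, outside the \emph{creases} $\{t=0\}\cup\{t=2\ell/(2+a)\}$. The $C\e$-neighbourhood of the creases has measure at most $Cr^N\e/\ell$.

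The \emph{pleats} $\{t>2\ell/(2+a)\}$ have measure $O(r^{N+2})$, and there $\nabla f=I-2n\otimes n+O(r^2)$. Elsewhere
\begin{equation}\label{gradf}
\nabla f=I+a\,n\otimes n+\Big(t-\frac\ell2\Big)(n\otimes\nabla a-\nabla a\otimes n)-\frac12t(t-\ell)\nabla^2a\,.
\end{equation}
In each slab between consecutive planes $\{t=0\}$, each of the two branches of the minimum defines an injective map with Jacobian close to $\pm1$. A point has preimages in at most three slabs. Hence $|f^{-1}(A)|\le C|A|$ for every measurable $A$.

\emph{Step 2: flattening a cube.} As in Nash's construction \cite{Nash}, fix unit vectors $n_1,\dots,n_m$ and linear forms $L_i$ such that $L_i(I)>0$ and $A=\sum_iL_i(A)\,n_i\otimes n_i$ for all symmetric $A$. (The vectors $e_j$ and $(e_j\pm e_l)/\sqrt2$ will do.) For $\mu:=C\kappa r^2$ with $C$ large, the functions $a_i:=\frac12L_i(q+2\mu I)$ satisfy \eqref{ampl}. Let $f_i$ be the map of Step 1 for $n_i$ and $a_i$, and set
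\[
w:=(1-\mu)\,f_1\circ\dots\circ f_m\circ\Psi\quad\text{on }\overline Q\,.
\]
Then $w$ is $C$-Lipschitz and $|w^{-1}(A)|\le C|A|$.

Let $Z$ be the set of points of $Q$ for which the argument of some $f_i$ lies in a pleat of $f_i$. Then $|Z|=O(r^{N+2})$, and $\nabla w^T\nabla w=g+O(r^2)$ a.e.\ on $Z$. Outside $Z$ we use \eqref{gradf}, where $\nabla f-I=O(r^2)$ and the third term is antisymmetric. Since $2\sum a_in_i\otimes n_i=q+2\mu I$ and the arguments of the $a_i$ differ by $O(r^2\ell)$, we obtain
\begin{equation}\label{metricw}
|\nabla w^T\nabla w-g|\le C\kappa\ell^2+O(r^3)\quad\text{a.e.\ in }Q\setminus Z\,.
\end{equation}

\emph{Step 3: joining the cubes.} Let $R_0:=1+\max_{\xi\in\B}|\xi|$. Apply Lemma \ref{lem:collapse} with $S:=w(\partial Q)$, $R:=Cr$, and $h:=C\e$, where $h\ge R_0\e\operatorname{Lip}w$. For $s\le Cr$ the set $S$ is covered by $C(r/s)^{N-1}$ balls of radius $s$. The exceptional set of that lemma therefore has measure at most $C\e r^{N-1}|\log\e|$.

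Define $u:=\Phi\circ w$ at the atoms of $Q$, and do the same in every cube. Since $|u|\le C\e$ within distance $R_0\e$ of the grid, every deformed bond has length at most $C\e$.

Call $x\in Q$ \emph{regular} if $B_{R_0\e}(x)\subset Q$, if the successive images of this ball miss the creases of the $f_i$, and if $\Phi$ is an isometry on $B_h(w(x))$. The other points of $Q$ have measure at most
\begin{equation}\label{irregular}
Cr^N\Big(\frac\e\ell+\frac\e r|\log\e|\Big)\,.
\end{equation}
Call an atom \emph{good} if it is within $\e/2$ of a regular point. The number of other atoms in $Q$ is at most $C\e^{-N}$ times \eqref{irregular}. By \eqref{metricw}, a bond issuing from a good atom has strain at most $C\kappa\ell^2+O(r^3+\e)$, except for $O(r^{N+2}\e^{-N})$ bonds, whose strain is $O(r^2)$.

Finally we take care of a possible singularity of $\phi_\xi$ at $-1$. One at a time, we move each atom that is not good by at most $C\e$, to a position at distance at least $\e$ from the boundedly many atoms bonded to it. Every bond with such an end then has length in $[\e,C\e]$, so its potential is at most $C$. Thus the bonds issuing from $Q$ contribute at most
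\[
r^N\Big[C(\kappa\ell^2)^p+C\frac\e\ell+O\Big(r^{3p}+\e^p+r^{2p+2}+\frac\e r|\log\e|\Big)\Big]=r^N\e^\alpha\big(C\kappa^{\alpha/2}+o(1)\big)\,,
\]
uniformly in $Q$. We sum over the cubes, let $\e\to0$, and then let $\theta\to0$.
\end{proof}

\begin{remark}
Folds or cracks must appear wherever there is curvature. Let $F_\e(u_\e)=O(\e^\alpha)$, and let $Q\subset\Om$ be a closed cube on which $\Rm\ne0$. Apply Proposition \ref{prop:local} with $\ell=K\e^{1/(2p+1)}$. If $K$ is a large constant, the second alternative fails in at least half of the disjoint balls used above. Hence $\e^{N-1}\Nn(u_\e;Q)$, which measures the area of folds and cracks in $Q$, is bounded below by a multiple of $\e^{-1/(2p+1)}$. The energy bound gives the reverse inequality.
\end{remark}

\begin{remark}\label{rem:constraint}
Let $\phi_\xi(z)\ge c_0z^2$ and impose $\det\nabla u>0$. By Lemma \ref{lem:cell}, for every ball $U\Subset\Om$,
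\[
F_\e(u)\ge c\int_U\dist^2(\nabla u,SO(N)g^{1/2})\,\dd x-O(\e^2)\,.
\]
By \cite{LP}, the infimum of this integral is positive unless $g$ is flat on $U$. So, for harmonic bonds, the constrained and the unconstrained minima differ by a factor of order $\e^{-4/5}$.
\end{remark}

\subsection{Homogeneous lattices: the bulk limit}
In this subsection $g\equiv G$ is constant, and each $\phi_\xi$ is continuous, of class $C^2$ near zero, and satisfies $c_0z^2\le\phi_\xi(z)\le c_0^{-1}z^2$. For $\mathsf C\ge0$ set
\[
h_\xi(t):=\phi_\xi\big(\sqrt t/|\xi|_G-1\big)\,,\qquad W(\mathsf C):=\sum_{\xi\in\B}h_\xi(\mathsf C\xi\cdot\xi)\,.
\]
Thus $W(F^TF)$ is the energy per atom of $x\mapsto Fx$.

By \cite{AC}, $F_\e$ $\Gamma$-converges to $\int_\Om f(\nabla u)\,\dd x$, with $f$ quasiconvex. The value $f(F)$ is the limit of the minimal energy per atom of large cubes, among deformations equal to $Fx$ in a boundary layer of any fixed thickness. By Lemma \ref{lem:cell} and Jensen's inequality, $f$ can vanish only where $F^TF\le G$.

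\begin{theorem}[Effective energy]\label{thm:CB}
There is $\eta>0$ such that
\[
f(F)=\min\{W(\mathsf C)\colon\mathsf C\ge F^TF\}\quad\text{whenever }F^TF\le(1+\eta)G\,.
\]
If $|F^TF-G|\le\eta$, then $f(F)=W(F^TF)$ if and only if the stress $\nabla W(F^TF)$ is positive semidefinite. In that case $x\mapsto Fx$ is, up to translations, the only minimiser among its periodic perturbations.
\end{theorem}
\begin{proof}
The function $f$ is continuous and rank-one convex, depends only on $F^TF$, and satisfies $f(F)\le W(F^TF)$. Following Pipkin, let $F$ be invertible, $b\ne0$, and $a:=F^{-T}b$. Then
\[
(F+t\,a\otimes b)^T(F+t\,a\otimes b)=F^TF+(2t+t^2|a|^2)\,b\otimes b\,.
\]
The last coefficient equals one for a positive and for a negative $t$. So $f$ does not decrease when $b\otimes b$ is added to $F^TF$. By iteration and continuity,
\begin{equation}\label{pipkin}
f(F)\le W(\mathsf C)\quad\text{for all }F\text{ and all }\mathsf C\ge F^TF\,.
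\end{equation}

Let $\mathsf C_*$ attain the minimum in the statement. Comparison with $(1+\eta)G$ gives $W(\mathsf C_*)\le C\eta^2$, whence $|\mathsf C_*-G|\le C\eta$. Set $s_\xi:=|\xi|_{\mathsf C_*}$ and $\omega_\xi:=h_\xi'(s_\xi^2)$, so that $|\omega_\xi|\le C\eta$. By minimality, $S:=\nabla W(\mathsf C_*)=\sum\omega_\xi\,\xi\otimes\xi$ satisfies
\begin{equation}\label{KKT}
S\ge0\,,\qquad S:(\mathsf C_*-F^TF)=0\,.
\end{equation}
If $\eta$ is small, then for all $s\ge0$
\begin{equation}\label{calib}
h_\xi(s^2)\ge h_\xi(s_\xi^2)+\omega_\xi(s^2-s_\xi^2)+c(s-s_\xi)^2\,.
\end{equation}
Indeed, $h_\xi$ is uniformly convex in a fixed neighbourhood of $|\xi|_G^2$. Outside that neighbourhood $h_\xi(s^2)\ge c(1+s^2)$, while the first two terms on the right are at most $C\eta(1+s^2)$.

Let $u=Fx+v$ on $\Z^N$, with $v$ periodic. Write $D_\xi u:=u(\cdot+\xi)-u$, and $\langle\cdot\rangle$ for the average over a period. Since $\langle|D_\xi u|^2\rangle=|F\xi|^2+\langle|D_\xi v|^2\rangle$, \eqref{KKT} and \eqref{calib} give
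\[
\sum_\xi\langle h_\xi(|D_\xi u|^2)\rangle\ge W(\mathsf C_*)+\sum_\xi\omega_\xi\langle|D_\xi v|^2\rangle+c\sum_\xi\big\langle(|D_\xi u|-s_\xi)^2\big\rangle\,.
\]
The simplices containing a given vertex are connected through facets. By Lemma \ref{lem:cell} with the metric $\mathsf C_*$, the last sum is therefore at least $c\sum_i\langle|D_{e_i}D_{-e_i}v|^2\rangle$. For Fourier variables $k\in[-\pi,\pi]^N$ we have
\[
\sum_i\sin^4\frac{k_i}2\ge c|k|^4\,,\qquad\sum_\xi4\omega_\xi\sin^2\frac{k\cdot\xi}2\ge Sk\cdot k-C\eta|k|^4\ge-C\eta|k|^4\,.
\]
So the energy per atom is at least $W(\mathsf C_*)+(c-C\eta)\sum_k|k|^4|\hat v(k)|^2$. Competitors in the formula for $f$ extend periodically, hence $f(F)\ge W(\mathsf C_*)$ for small $\eta$.

Now let $|F^TF-G|\le\eta$. If $\nabla W(F^TF)\ge0$, the last argument applies with $\mathsf C_*=F^TF$, and also gives uniqueness. Otherwise $W(F^TF+b\otimes b)<W(F^TF)$ for some $b$, and \eqref{pipkin} gives $f(F)<W(F^TF)$.
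\end{proof}

\section{Application to heterogeneous nanowires}

\subsection{Definition and scaling of minimal energies}
We recall the model of \cite[Section 2]{ALP}. Let $H$ be a matrix with positive determinant, $G:=H^TH$, and $\lambda=1-\delta\in(0,1)$. On the wire $\Z\times\{-k,\dots,k\}^{N-1}$, $k\ge1$, consider
\[
\E(u):=\sum_{\xi\in\B}\sum_xc(\xi)\,\big||u(x+\xi)-u(x)|-\lambda(x)|H\xi|\big|^p\,.
\]
Here $c(\xi)>0$, the sum runs over the bonds of the wire, $\lambda(x)=1$ for $x_1<0$, and $\lambda(x)=\lambda$ for $x_1\ge0$. Let $\gamma(I,\lambda I;k)$ be the infimum of $\E$ among the deformations with $\nabla u=H$ for $x_1$ sufficiently negative and $\nabla u=\lambda H$ for $x_1$ sufficiently positive. Define $\gamma(I,\lambda J;k)$ in the same way, with $\lambda JH$ in place of $\lambda H$, where $J$ is a reflection. The smaller of these two numbers is the value of the $\Gamma$-limit computed in \cite{ALP}.

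In this section the constants may also depend on $H$, on $c(\cdot)$, and on a positive lower bound for $\lambda$. They do not depend on $k$ or $\delta$.

\begin{theorem}\label{thm:wire}
For all $k\ge1$,
\[
\gamma(I,\lambda I;k)\simeq k^{N-1}\min\Big\{\delta^pk\,,\ 1+\frac{\log k}{1+|\log\delta|}\Big\}\,.
\]
For fixed $\lambda$, both $\gamma(I,\lambda I;k)$ and $\gamma(I,\lambda J;k)$ are of order $k^{N-1}\log k$ as $k\to\infty$.
\end{theorem}

We shall prove the lower bound without using the conditions at infinity. One additional planar fold reverses the orientation at cost $Ck^{N-1}$, and by \cite[Proposition 2.1]{ALP} the transition energy depends only on the orientations at the two ends. So the second statement follows from the proof of the first.

\subsection{Lower bound}
The next two lemmas concern a homogeneous lattice, with $\e=1$ and a constant metric $G\in\G_\Lambda$.

\begin{lemma}\label{lem:KP}
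There are $\varrho\ge1$ and $\eta>0$ with the following property. If $s\ge1$ and $\Ss(u;B_{\varrho s}(z))\le\omega s^{N-1}$ with $0<\omega\le\eta$, then there is a $G$-isometry $A$ such that
\[
|u-A|\le Cs^{1-1/p}\omega^{1/p}\quad\text{on nine tenths of }B_s(z)\,.
\]
\end{lemma}
\begin{proof}
Change variables by $G^{1/2}$ and rescale by a multiple of $s$, so that $B_s(z)$ is mapped into $B_{1/2}$. By Lemma \ref{lem:bad}, Lemma \ref{lem:pairs} applies with $g=I$, $\zeta=C(\omega/s)^{1/p}$, and a small $\theta$. By Fubini's theorem we can choose $x_0,\dots,x_N\in B_{1/2}$, spanning a simplex of volume at least $c$, such that \eqref{pairs} holds for all pairs $(x_i,x_j)$, and for all pairs $(x_i,y)$ with $y$ outside a set of measure $(N+1)\sqrt\theta$. Lemma \ref{lem:tri} concludes the proof.
\end{proof}

We now carry this estimate to the boundary. Set $\Gamma_r:=\{0\}\times\{-r,\dots,r\}^{N-1}$.

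\begin{lemma}\label{lem:trace}
There are $\eta>0$ and an integer $K$ with the following property. Let $r\ge2$ be an integer and let $D$ be one of the two boxes $[-Kr,Kr]^N\cap\{\pm x_1\ge0\}$. If $\Ss(u;D)\le\omega r^{N-1}$ with $0<\omega\le\eta$, then there is a $G$-isometry $A$ such that
\[
|u-A|\le Cr^{1-1/p}\omega^{1/p}\quad\text{at nine tenths of the points of }\Gamma_r\,.
\]
\end{lemma}
\begin{proof}
Project the contributions to $\Ss(u;D)$ onto $\{x_1=0\}$. By the Hardy--Littlewood maximal inequality, nine tenths of the points $x\in\Gamma_r$ satisfy
\begin{equation}\label{maximal}
\Ss(u;D\cap B_s(x))\le C\omega s^{N-1}\quad\text{for all }s\ge1\,.
\end{equation}
Fix such an $x$, and set $z(s):=\pm2\varrho se_1+\frac{r-s}{r-1}x$ for $1\le s\le r$. For $K$ large, $B_{\varrho s}(z(s))\subset D\cap B_{Cs}(x)$. Choose radii $r=s_0>\dots>s_m=1$, with a fixed ratio close to one except at the last step, so that each ball $D_i:=B_{s_i}(z(s_i))$ shares at least half of its volume with $D_{i+1}$.

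Lemma \ref{lem:KP} gives a $G$-isometry $A_i$ on each $D_i$. The ball $D_0$ does not depend on $x$, so we may use the same $A:=A_0$ for all $x$. The affine map $A_i-A_{i+1}$ is bounded by $Cs_i^{1-1/p}\omega^{1/p}$ on a quarter of $D_i$, and hence, with a larger constant, at $x$. Since $p>1$, summation gives $|A(x)-A_m(x)|\le Cr^{1-1/p}\omega^{1/p}$.

Finally, consider a lattice box of bounded size in $D$ containing $x$ and $D_m$. By \eqref{maximal} its bonds have strain at most $C\omega^{1/p}$. By Lemma \ref{lem:cell}, $u$ is within $C\omega^{1/p}$ of an affine map on this box. Comparing this map with $A_m$ on $D_m$ gives $|u(x)-A_m(x)|\le C\omega^{1/p}$.
\end{proof}

We shall use this lemma on both sides of the interface, together with the following observation. Let $A^-$ be a $G$-isometry and $A^+$ a $\lambda^2G$-isometry. Then
\begin{equation}\label{mismatch}
|A^+-A^-|\le\beta\ \text{ at seven tenths of the points of }\Gamma_r\quad\Longrightarrow\quad\delta r\le C\beta\,.
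\end{equation}
Indeed, two of those points are at distance at least $r$, and their images under $A^+$ and $A^-$ are at distances that differ by at least $c\delta r$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:wire}]
\emph{Step 1.} We claim that
\begin{equation}\label{first}
\E(u)\ge ck^{N-1}\min\{\delta^pk,1\}\,.
\end{equation}
Each segment from $(-1,x')$ to $(0,x')$ is counted once with each of the two equilibrium lengths. So $\E(u)\ge c\delta^pk^{N-1}$, which proves \eqref{first} for $k<2K$.

For $k\ge2K$, take $r:=\lfloor k/K\rfloor$ and consider the two boxes of Lemma \ref{lem:trace}, with metric $G$ on the left and $\lambda^2G$ on the right. In both of them $\Ss\le C\E(u)+C\delta^pk^{N-1}\le C\E(u)$. Put $\omega:=C\E(u)r^{1-N}$. If $\omega>\eta$, the claim holds. Otherwise Lemma \ref{lem:trace} and \eqref{mismatch} give $\delta r\le Cr^{1-1/p}\omega^{1/p}$, that is, $\omega\ge c\delta^pr$.

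\emph{Step 2.} Let $L:=\lceil C_2/\delta\rceil$, with $C_2$ a large constant. If $k\le L^{6p}$, then $\log k\le C(1+|\log\delta|)$ and \eqref{first} suffices. So let $k>L^{6p}$. We may assume that $\E(u)\le k^{N-1}\log k$. We claim that, for every integer $m$ with $\sqrt k\le m\le k/L$,
\begin{equation}\label{shell}
\text{the bonds in }\{m\le|x_1|<Lm\}\text{ carry energy at least }ck^{N-1}\,.
\end{equation}
Let $r:=\lceil C_1m/\delta\rceil$, where $C_1$ is chosen below and $C_2$ is so large that $m+Kr<Lm$. The cross-section contains at least $c(k/r)^{N-1}$ disjoint lattice cubes of side $2Kr$. Suppose that \eqref{shell} fails with a small $c$. Then for one of these cubes, which we centre at the origin, the following two facts hold:
\begin{itemize}
\item the boxes over it with $m\le\pm x_1\le m+Kr$ satisfy $\Ss\le\eta r^{N-1}$;
\item the whole prism over it carries energy at most $Cr^{N-1}\log k$.
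\end{itemize}
By the second fact and the inequality $|z|\le1+|z|^p$, nine tenths of the points $x\in\Gamma_r$ satisfy
\[
|u(x+me_1)-u(x-me_1)|\le Cm+C\log k\le Cm\,.
\]
Lemma \ref{lem:trace}, applied on the faces $x_1=\pm m$, and \eqref{mismatch} now give
\[
\delta r\le Cm+Cr^{1-1/p}\,.
\]
For $C_1$ large the first term on the right is at most $\delta r/3$. So is the second for $C_2$ large, because $r\ge\sqrt k\ge(C_2/\delta)^p$. This contradiction proves \eqref{shell}.

The choices $m=\lceil\sqrt k\rceil L^i$ give at least $c\log k/\log L$ disjoint regions. Since $\log L\simeq1+|\log\delta|$, the lower bound follows.
\end{proof}

\subsection{Upper bound}
The construction refines the folds towards the interface by a factor of order $\delta^{-1/2}$ at each generation.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:wire}]
Let $\chi(t):=\min\{\max\{t,0\},1\}$. The deformation $u(x):=(1-\delta\chi(x_1/k))Hx$ has energy at most $C\delta^pk^N$. It remains to construct a folded competitor.

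We work with $X=Hx$, in orthonormal coordinates $X=(t,X')$ such that $t$ is a negative multiple of $x_1$. The phase to be folded is $\{t>0\}$. Set
\[
\beta:=\frac{1-\lambda}{1+\lambda}\,,\qquad M:=\operatorname{diag}(1,\beta,\dots,\beta)\,,\qquad A:=10\sqrt N\,,\qquad\nu:=\frac A{\sqrt\beta}\,,
\]
\[
\ell_j:=C_1k\,\nu^{-j}\,,\qquad t_j:=A\sqrt\beta\,\ell_j\,,\qquad j=0,\dots,n\,.
\]
Here $C_1>1$ is fixed below, and $n$ is the first index with $\ell_n\le1$. Then
\begin{equation}\label{scales}
n\le C\Big(1+\frac{\log k}{1+|\log\delta|}\Big)\,,\qquad t_{j-1}+\beta\ell_{j-1}\le C\ell_j\,.
\end{equation}
Let $P$ be the union of the \emph{levels} $\{t_j\}\times\ell_j\Z^{N-1}$, where we reserve the right to translate level $0$ in the $X'$ directions. Let $\Phi$ be the map of Lemma \ref{lem:vor}.

The squared $M$-distance from $y=(y_1,y')$ to level $j$ lies between $(y_1-t_j)^2$ and $(y_1-t_j)^2+t_j^2/400$. Comparing consecutive levels, we see that if $P(y)$ contains a point $a=(t_j,a')$ of level $j$, then
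\begin{equation}\label{cells}
|y'-a'|_\infty\le\frac{\ell_j}2\,,\qquad y_1\le\frac34t_{j-1}\ \text{ if }j\ge1\,,\qquad y_1\ge\frac12t_j\ \text{ if }j<n\,.
\end{equation}
In particular $P(y)$ meets at most two levels, and these are consecutive.

\emph{The interface.} If $X=y+M\bar a$ has $t=0$, then $y_1<0$, so only level $n$ is involved. Since $\beta(1+\lambda)=1-\lambda$,
\begin{equation}\label{interface}
\Phi(X)-\lambda X=\big(-2t_n,\,(1-\lambda)(y'-\bar a')\big)\,,\qquad|\Phi(X)-\lambda X|\le C\ell_n\le C\,.
\end{equation}

\emph{The far end.} Let $h:=\max_{\xi\in\B}|H\xi|$ and $T:=2t_0+2h$. By \eqref{cells}, for $a$ of level $0$ the piece $K_{\{a\}}$ contains
\[
\{t>2t_0\,,\ |X'-(1+\beta)a'|_\infty\le\ell_0/2\}\,,
\]
and there $\Phi(X)=X-2Ma$. The part of the wire with $2t_0<t\le T$ has diameter at most $Ck$, with $C$ independent of $C_1$. So we can fix $C_1$ and translate level $0$ in such a way that this part lies in one such piece. With the corresponding $a$, define
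\[
u:=\lambda X\ \text{ for }t\le0\,,\qquad u:=\Phi(X)\ \text{ for }0<t\le T\,,\qquad u:=X-2Ma\ \text{ for }t>T\,.
\]
This deformation is admissible. By \eqref{interface}, all its bonds have bounded length.

\emph{The folds.} Assign each piece $K_D$ to a point $a\in D$ of the largest level $j$ occurring in $D$. By \eqref{cells}, a bounded number of pieces is assigned to each $a$. By \eqref{scales} and \eqref{cells}, their parts in $\{0\le t\le T+1\}$ lie within $C\ell_j$ of the point $(0,(1+\beta)a')$.

The part of the wire in this slab has diameter at most $Ck$. Its unit neighbourhood therefore meets at most $C(k/\ell_j)^{N-1}$ pieces of level $j$. By \eqref{layer}, the points of this neighbourhood that lie in the slab and within $h+1$ of the boundary of a piece containing them have measure at most
\[
C\sum_{j=0}^n(k/\ell_j)^{N-1}\ell_j^{N-1}=C(n+1)k^{N-1}\,.
\]
Hence all but $C(n+1)k^{N-1}$ atoms with $0<t\le T$ have all their bonds inside a single piece. Apart from these exceptions and the $Ck^{N-1}$ bonds crossing the interface, every bond is in equilibrium. Thus $\E(u)\le C(n+1)k^{N-1}$, and \eqref{scales} concludes the proof.
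\end{proof}

\subsection{Comparison with models including dislocations}
For $N=2$, a wire with uniformly distributed misfit dislocations has energy of order $k$; see \cite[Section 2.6]{ALP}. Under the positive-determinant constraint, a defect-free wire has energy of order $k^2$ \cite{LPS}. Theorem \ref{thm:wire} shows that, without the constraint, the defect-free energy is of order $k\log k$. Dislocations remain favoured in thick wires, but only by a logarithmic factor.

The theorem holds for every finite set $\B$ as above, and by comparison for all potentials bounded above and below by multiples of $|z|^p$. Within this class, no choice of longer-range interactions restores the volume scaling of the constrained model.

\begin{thebibliography}{99}
\bibitem{AC} R. Alicandro, M. Cicalese, A general integral representation result for continuum limits of discrete energies with superlinear growth, \emph{SIAM J. Math. Anal.} 36 (2004).
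\bibitem{ALP} R. Alicandro, G. Lazzaroni, M. Palombaro, Interactions beyond nearest neighbours and rigidity of discrete energies: a compactness result and an application to dimension reduction, arXiv:1601.05968. See also \emph{Calc. Var. Partial Differential Equations} 56 (2017), art.\ 42, and \emph{Netw. Heterog. Media} 13 (2018), 1--26.
\bibitem{ChanConti} A. Chan, S. Conti, Energy scaling and branched microstructures in a model for shape-memory alloys with $SO(2)$ invariance, \emph{Math. Models Methods Appl. Sci.} 25 (2015).
\bibitem{CC} M. Chermisi, S. Conti, Multiwell rigidity in nonlinear elasticity, \emph{SIAM J. Math. Anal.} 42 (2010).
\bibitem{Connelly} R. Connelly, Rigidity and energy, \emph{Invent. Math.} 66 (1982).
\bibitem{CDKM} S. Conti, G. Dolzmann, B. Kirchheim, S. M\"uller, Sufficient conditions for the validity of the Cauchy--Born rule close to $SO(n)$, \emph{J. Eur. Math. Soc.} 8 (2006).
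\bibitem{CS} S. Conti, B. Schweizer, Rigidity and Gamma convergence for solid-solid phase transitions with $SO(2)$ invariance, \emph{Comm. Pure Appl. Math.} 59 (2006).
\bibitem{DMP} B. Dacorogna, P. Marcellini, E. Paolini, Lipschitz-continuous local isometric immersions: rigid maps and origami, \emph{J. Math. Pures Appl.} 90 (2008).
\bibitem{FJM} G. Friesecke, R. D. James, S. M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, \emph{Comm. Pure Appl. Math.} 55 (2002).
\bibitem{FT} G. Friesecke, F. Theil, Validity and failure of the Cauchy--Born hypothesis in a two-dimensional mass-spring lattice, \emph{J. Nonlinear Sci.} 12 (2002).
\bibitem{Grason} G. M. Grason, Perspective: geometrically frustrated assemblies, \emph{J. Chem. Phys.} 145 (2016).
\bibitem{Gromov} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.
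\bibitem{JL} R. L. Jerrard, A. Lorent, On multiwell Liouville theorems in higher dimension, \emph{Adv. Calc. Var.} 6 (2013); arXiv:0802.0850.
\bibitem{KSS} B. Kirchheim, E. Spadaro, L. Sz\'ekelyhidi Jr., Equidimensional isometric maps, \emph{Comment. Math. Helv.} 90 (2015).
\bibitem{Kohn} R. V. Kohn, New integral estimates for deformations in terms of their nonlinear strains, \emph{Arch. Rational Mech. Anal.} 78 (1982).
\bibitem{LPS} G. Lazzaroni, M. Palombaro, A. Schl\"omerkemper, A discrete to continuum analysis of dislocations in nanowire heterostructures, \emph{Commun. Math. Sci.} 13 (2015).
\bibitem{LPS2} G. Lazzaroni, M. Palombaro, A. Schl\"omerkemper, Rigidity of three-dimensional lattices and dimension reduction in heterogeneous nanowires, \emph{Discrete Contin. Dyn. Syst. Ser. S} 10 (2017).
\bibitem{LO} M. Lewicka, P. Ochoa, On the variational limits of lattice energies on prestrained elastic bodies, in \emph{Differential Geometry and Continuum Mechanics}, Springer, 2015.
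\bibitem{LP} M. Lewicka, M. R. Pakzad, Scaling laws for non-Euclidean plates and the $W^{2,2}$ isometric immersions of Riemannian metrics, \emph{ESAIM Control Optim. Calc. Var.} 17 (2011).
\bibitem{Moreau} J.-J. Moreau, Proximit\'e et dualit\'e dans un espace hilbertien, \emph{Bull. Soc. Math. France} 93 (1965).
\bibitem{MP} S. M\"uller, M. Palombaro, Derivation of a rod theory for biphase materials with dislocations at the interface, \emph{Calc. Var. Partial Differential Equations} 48 (2013).
\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954).
\bibitem{Neyrinck} M. Neyrinck, The cosmic spiderweb and general origami tessellation design, arXiv:1809.00015.
\bibitem{Pipkin} A. C. Pipkin, Relaxed energy densities for large deformations of membranes, \emph{IMA J. Appl. Math.} 52 (1994).
\end{thebibliography}
\end{document}
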